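\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[DIV=12]{typearea}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\X}[2]{X^{#1,#2}}
\newcommand{\weight}[2]{\omega_{#1,#2}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of stability and uniqueness of self-similar profiles for coagulation kernels close to a constant}
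\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Smoluchowski's coagulation equation with kernel $2+\eps W$, where $0\leq W(x,y)\leq (x/y)^{\alpha}+(y/x)^{\alpha}$ and $0<\alpha<1$. Throm proved that, for small $\eps$, the self-similar profile of mass one is close to $\ee^{-x}$ in weighted $L^1$ spaces and is unique. For $\alpha\geq 1/2$ his uniqueness theorem also requires a matching lower bound on $W$. We give a short and self-contained proof of both statements which does not need this lower bound. The inversion of the linearised operator and the boundary layer analysis are each replaced by a single test with a sign function. Neither the Laplace transform nor compactness is used.
\end{abstract}

\section{Introduction}

Smoluchowski's coagulation equation
\begin{equation}\label{eq:Smol}
 \partial_{t}\phi(\xi,t)=\frac{1}{2}\int_{0}^{\xi}K(\xi-\eta,\eta)\phi(\xi-\eta,t)\phi(\eta,t)\dd\eta-\phi(\xi,t)\int_{0}^{\infty}K(\xi,\eta)\phi(\eta,t)\dd\eta
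\end{equation}
governs the size distribution $\phi$ of clusters which merge in pairs at rate $K$. When $K$ is homogeneous of degree zero, the self-similar solutions of constant mass have the form $\phi(\xi,t)=t^{-2}u(\xi/t)$. The \emph{scaling hypothesis} predicts that they attract the other solutions of finite mass. For $K\equiv2$ this is a theorem, and the profile of mass one is $u(x)=\ee^{-x}$ \cite{MeP04}. Profiles are known to exist for many other kernels \cite{EMR05,FoL05}, but their uniqueness has been established only in a few cases. One of these is the family $K=2(\xi\eta)^{-\lambda}$, $\lambda>0$, treated by Lauren\c{c}ot \cite{Lau18}.

Another is the class of kernels with
\begin{equation*}
 0\leq K(\xi,\eta)-2\leq\eps\bigl((\xi/\eta)^{\alpha}+(\eta/\xi)^{\alpha}\bigr)
\end{equation*}
and small $\eps$. Its study was begun by Niethammer and Vel\'azquez \cite{NiV14}, who obtained the basic a priori estimates. Their uniqueness argument had a gap, which was closed in \cite{NTV15,NTV16} for $\alpha<1/2$ under analyticity assumptions on $K$; see \cite{Thr17} for fat-tailed profiles. Throm \cite{Thr19} then proved stability and uniqueness in weighted $L^1$ spaces for continuous kernels and all $\alpha<1$. If $\alpha\geq1/2$, his uniqueness theorem assumes that the perturbation is as singular as the upper bound permits. For bounded perturbations, Ca\~nizo and Throm \cite{CaT19} later gave quantitative proofs based on a spectral gap, and also established the scaling hypothesis.

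The purpose of this article is to give an elementary proof of the two main theorems of \cite{Thr19}. It rests on two estimates for the difference $h$ of two profiles. First, the mass $\int x\abs{h}\dd x$ is at most $C\sqrt{\eps}$ times a stronger weighted norm of $h$. Second, this stronger norm is at most $C\int x\abs{h}\dd x$. For small $\eps$ the two are compatible only if $h=0$.

Section~\ref{Sec:results} states the results and relates the argument to earlier work. In Section~\ref{Sec:tail} we derive an equation for the tail of a profile and bound its moments. The first estimate is prepared in Section~\ref{Sec:distance} and yields stability in Section~\ref{Sec:stability}. The second is proved in Section~\ref{Sec:preparation}, and uniqueness follows in Section~\ref{Sec:uniqueness}. The appendix covers perturbations which take negative values.

\section{Notation, assumptions and main results}\label{Sec:results}

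\subsection{Function spaces}

Integrals without limits are taken over $(0,\infty)$ or $(0,\infty)^2$. We write $\norm{\cdot}_1$ for the norm of $L^1(0,\infty)$, and set $\norm{g}_{W^{1,1}}=\norm{g}_1+\norm{g'}_1$ and $(f*g)(x)=\int_0^xf(x-y)g(y)\dd y$. For $a,b,p\in\R$ let
\begin{equation*}
 \weight{a}{b}(x)=\begin{cases}x^a,&x\leq1,\\ x^b,&x\geq1,\end{cases}\qquad
 \norm{g}_{\X{a}{b}}=\int\weight{a}{b}\abs{g}\dd x,\qquad M_p[g]=\int x^p\abs{g}\dd x.
\end{equation*}
Note the absolute value in $M_p$. As in \cite{Thr19}, $\X{a}{b}$ consists of the integrable functions with $\norm{g}_{\X{a}{b}}<\infty$. The notation $A\lesssim B$ stands for $A\leq CB$, where $C$ depends only on $\alpha$ and on the exponents in the statement at hand. In particular, $C$ never depends on $\eps$, on $W$ or on the profiles.

\subsection{Assumptions on the kernel}

Throughout, $\alpha\in(0,1)$ is fixed, $\eps\in(0,1]$, and
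\begin{equation}\label{eq:K}
 K_\eps=2+\eps W,\qquad W\text{ measurable},\qquad 0\leq W(y,z)=W(z,y)\leq\Bigl(\frac yz\Bigr)^{\alpha}+\Bigl(\frac zy\Bigr)^{\alpha}.
\end{equation}
Since $2\leq t^\alpha+t^{-\alpha}\leq t+t^{-1}$ for $t>0$, it follows that
\begin{equation}\label{eq:K:bounds}
 K_\eps(y,z)\leq2\Bigl(\frac yz\Bigr)^{\alpha}+2\Bigl(\frac zy\Bigr)^{\alpha}\qquad\text{and}\qquad W(y,z)\leq\frac yz+\frac zy.
\end{equation}

\begin{remark}
In \cite{Thr19} the kernel is also continuous and homogeneous of degree zero. Homogeneity is what leads from \eqref{eq:Smol} to \eqref{eq:selfsim} below, but our proofs use neither property. The condition $W\geq0$ is not displayed in \cite[(2.8)]{Thr19}, but it belongs to the model described there and is used in the proofs. By Appendix~\ref{Sec:sign}, it can be relaxed to $W\geq-c$ for any fixed $c$. This covers every fixed $W$ with the stated upper bound for which $K_\eps$ is non-negative for some $\eps>0$.
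\end{remark}

\subsection{Notion of self-similar profiles}

We use the definition of \cite{NiV14,Thr19} and include the normalisation of the mass in it.

\begin{definition}
A \emph{profile} for $K_\eps$ is a non-negative function $u\in L^1_{\mathrm{loc}}(0,\infty)$ such that $M_1[u]=1$ and
\begin{equation}\label{eq:selfsim}
 x^2u(x)=\int_0^x\int_{x-y}^\infty yK_\eps(y,z)u(y)u(z)\dd z\dd y\qquad\text{for almost every }x>0.
\end{equation}
\end{definition}

\subsection{Main results}

\begin{theorem}[Stability]\label{Thm:stability}
Let $a>-1$, $b\in\R$ and $0<\theta<\min\{1,(1+a)/2\}$. There is $\eps_*>0$, depending only on $\alpha$, $a$ and $\theta$, such that under \eqref{eq:K} with $\eps\leq\eps_*$ every profile $u$ for $K_\eps$ satisfies
\begin{equation*}
 \norm{u-\ee^{-\cdot}}_{\X{a}{b}}\lesssim\eps^{\theta/2}.
\end{equation*}
\end{theorem}

By the triangle inequality, the same bound holds for the difference of two profiles.

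\begin{theorem}[Uniqueness]\label{Thm:uniqueness}
There is $\eps_*>0$, depending only on $\alpha$, such that under \eqref{eq:K} with $\eps\leq\eps_*$ there is at most one profile for $K_\eps$.
\end{theorem}

These statements contain Theorems~2.4 and~2.5 of \cite{Thr19}. The first adds a rate. The second removes the hypothesis $W(y,z)\geq c_*((y/z)^\alpha+(z/y)^\alpha)$, $c_*>0$, which is imposed there for $\alpha\geq1/2$.

\subsection{Comparison to earlier proofs}

The proof in \cite{Thr19} takes three results from \cite{NiV14}: exponential decay of the profiles, a bound near zero, and convergence of their Laplace transforms. Stability is deduced by compactness. Uniqueness then requires an explicit inverse of the linearised operator \cite[Section~9]{Thr19} and the analysis of a boundary layer at the origin \cite[Section~8]{Thr19}, with separate arguments for $\alpha<1/2$ and $\alpha\geq1/2$.

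Here, Proposition~\ref{Prop:distance} takes the place of both the compactness argument and the inverse operator. It applies directly to the non-linear equation and does not require closeness to $\ee^{-x}$. Lemma~\ref{Lem:small} takes the place of the boundary layer analysis. Its point is that the most singular contribution of $W$ has a favourable sign and can be dropped. The only a priori estimates we need are bounds on moments, and we prove them. No result on coagulation equations is quoted in the proofs.

Several ingredients have precedents.
\begin{itemize}
\item The closest relative of Proposition~\ref{Prop:distance} is the argument of Lauren\c{c}ot \cite{Lau18}, which builds on \cite{FoL06}. He tests a convolution equation for the difference of two tails with the sign of that difference. We integrate once more before testing, which leaves a coercive term.
\item The resulting distance is of the type of Zolotarev's metric $\zeta_2$. It is an $L^1$ counterpart of a Laplace norm in which Ca\~nizo, Lods and Throm \cite{CLT20} proved contractivity for $K\equiv2$.
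\item Testing with a weight times the sign of a difference, as in Lemma~\ref{Lem:small}, is a classical route to uniqueness for the Cauchy problem; see for instance \cite{Nor99,EMR05}.
\item The bound $M_0[u]\leq1$ and the differential inequality in Lemma~\ref{Lem:negative} are versions in the size variable of Laplace transform arguments in \cite[Lemmas~2.3 and~2.4]{NiV14}.
\end{itemize}

\section{The tail equation and easy consequences}\label{Sec:tail}

Let $u$ be a profile and let $U(x)=\int_x^\infty u(y)\dd y\leq1/x$ be its tail. By \eqref{eq:selfsim} and Tonelli's theorem, every measurable $\psi\geq0$ satisfies
\begin{equation}\label{eq:Tonelli}
 \int\psi(\xi)\xi^2u(\xi)\dd\xi=\iint K_\eps(y,z)\biggl(y\int_y^{y+z}\psi(\xi)\dd\xi\biggr)u(y)u(z)\dd y\dd z
\end{equation}
as an identity in $[0,\infty]$. For $\psi(\xi)=x\xi^{-2}\ind_{\{\xi>x\}}$ the bracket equals $\min\{x,y\}-\frac{y}{y+z}\min\{x,y+z\}$. Symmetrising in $y$ and $z$ gives
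\begin{equation}\label{eq:tail:K}
 xU(x)=\frac12\iint K_\eps(y,z)T_{y,z}(x)u(y)u(z)\dd y\dd z\qquad\text{for all }x>0,
\end{equation}
where $T_{y,z}$ is the trapezoidal function
\begin{equation*}
 T_{y,z}(x)=\min\{x,y\}+\min\{x,z\}-\min\{x,y+z\}=(\ind_{(0,y)}*\ind_{(0,z)})(x).
\end{equation*}
Since $\int\ind_{(0,y)}u(y)\dd y=U$, the constant part of the kernel contributes $U*U$. We arrive at the \emph{tail equation}
\begin{equation}\label{eq:tail}
 xU-U*U=\eps B[u,u],\qquad B[f,g](x):=\frac12\iint W(y,z)T_{y,z}(x)f(y)g(z)\dd y\dd z.
\end{equation}

\begin{lemma}\label{Lem:B}
The symmetric bilinear map $B$ satisfies $\norm{B[f,g]}_{W^{1,1}}\leq3\norm{f}_{\X{0}{2}}\norm{g}_{\X{0}{2}}$.
\end{lemma}

\begin{proof}
We have $\norm{T_{y,z}}_1=yz$ and $\norm{T_{y,z}'}_1=2\min\{y,z\}$. Hence \eqref{eq:K:bounds} gives
\begin{equation*}
 W(y,z)\norm{T_{y,z}}_{W^{1,1}}\leq y^2+z^2+2y+2z\leq6\,\weight{0}{2}(y)\weight{0}{2}(z),
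\end{equation*}
and the claim follows from Fubini's theorem.
\end{proof}

\begin{lemma}\label{Lem:moments}
Every profile satisfies $M_p[u]\leq1$ for $p\in[0,1]$ and $M_p[u]\lesssim1$ for each $p>1$.
\end{lemma}

\begin{proof}
As $B[u,u]\geq0$ and $U$ is non-increasing, \eqref{eq:tail} gives $xU(x)\geq(U*U)(x)\geq xU(x)^2$. Thus $U\leq1$, that is, $M_0[u]\leq1$. Since $M_1[u]=1$, H\"older's inequality covers $p\in[0,1]$.

For $p>1$ we take $\psi(\xi)=\xi^{p-2}$ in \eqref{eq:Tonelli} and symmetrise:
\begin{equation*}
 (p-1)M_p[u]=\iint_{\{y<z\}}K_\eps(y,z)\bigl((y+z)^p-y^p-z^p\bigr)u(y)u(z)\dd y\dd z.
\end{equation*}
For $y<z$ we have $K_\eps(y,z)\leq4(z/y)^\alpha$ and $(y+z)^p-z^p\leq py(2z)^{p-1}$. Therefore
\begin{equation*}
 M_p[u]\lesssim M_{1-\alpha}[u]\,M_{p-(1-\alpha)}[u]\leq M_{p-(1-\alpha)}[u].
\end{equation*}
This inequality holds in $[0,\infty]$, so no finiteness has been assumed. Finitely many applications bring the exponent into $[0,1]$.
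\end{proof}

We also need the differential form of the equation.

\begin{lemma}\label{Lem:weak}
Let $u$ be a profile. After modification on a null set, $xu$ is absolutely continuous and tends to $0$ as $x\to0$. Let $s\geq0$ be such that
\begin{equation}\label{eq:admissible}
 \iint y^{-s}K_\eps(y,z)u(y)u(z)\dd y\dd z<\infty;
\end{equation}
this always holds for $s=0$. Then, for every measurable $\varphi$ with $\abs{\varphi(x)}\leq x^{-s}$,
\begin{equation}\label{eq:weak}
 \int\varphi\,\bigl((xu)'+u\bigr)\dd x=\frac12\iint K_\eps(y,z)\bigl(\varphi(y)+\varphi(z)-\varphi(y+z)\bigr)u(y)u(z)\dd y\dd z,
\end{equation}
and both integrals converge absolutely.
\end{lemma}

\begin{proof}
Divide \eqref{eq:tail:K} by $x$ and let $x\to0$. Since $T_{y,z}(x)/x\to1$, Fatou's lemma bounds the integral in \eqref{eq:admissible} for $s=0$ by $2M_0[u]\leq2$. As distributions on $(0,\infty)$, we have $-(xU)''=(xu)'+u$ and $-T_{y,z}''=\delta_y+\delta_z-\delta_{y+z}$. Differentiating \eqref{eq:tail:K} twice thus yields
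\begin{equation*}
 (xu)'+u=u(x)\int K_\eps(x,z)u(z)\dd z-\frac12\int_0^xK_\eps(y,x-y)u(y)u(x-y)\dd y.
\end{equation*}
Under \eqref{eq:admissible}, both terms on the right are integrable against $x^{-s}$, because $(y+z)^{-s}\leq y^{-s}$. The case $s=0$ shows that $xu\in W^{1,1}(0,\infty)$. So $xu$ has a limit at $0$, which must vanish because $u\in L^1$. Finally, \eqref{eq:weak} follows from Fubini's theorem.
\end{proof}

\section{A distance estimate for the constant kernel}\label{Sec:distance}

The next proposition shows that the left-hand side of the tail equation determines $u$ in a stable way. The functions in it need not be profiles.

\begin{proposition}\label{Prop:distance}
Let $u_1,u_2\in\X{0}{2}$ be non-negative with $M_0[u_k]\leq1$ and $M_1[u_k]=1$, and let $U_1,U_2$ be their tails. Suppose that
\begin{equation*}
 R:=(xU_1-U_1*U_1)-(xU_2-U_2*U_2)
\end{equation*}
belongs to $W^{1,1}(0,\infty)$. Then, for every $r\in(0,1]$,
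\begin{equation*}
 M_1[u_1-u_2]\leq3r\,M_0[u_1-u_2]+\frac{15}{r}\norm{R}_{W^{1,1}}.
\end{equation*}
\end{proposition}

\begin{proof}
Put
\begin{equation*}
 h=u_1-u_2,\quad v=u_1+u_2,\quad n=\norm{v}_1\leq2,\quad H=U_1-U_2,\quad G(x)=\int_0^xH(y)\dd y.
\end{equation*}
The masses agree, so $\int H\dd x=0$ and $G(x)=-\int_x^\infty H(y)\dd y$. The second moments are finite, so $xH\in L^1$. Consequently $G\in L^1$ and $xG(x)\to0$ as $x\to\infty$.

We have $U_1*U_1-U_2*U_2=(U_1+U_2)*H$ and $(U_1+U_2)(x)=n-\int_0^xv(y)\dd y$. The definition of $R$ therefore reads
\begin{equation}\label{eq:G}
 xH=nG-v*G+R.
\end{equation}
Multiply by $\sgn G$ and integrate. The left-hand side becomes $\int x\abs{G}'\dd x=-\norm{G}_1$. Since $\norm{v*G}_1\leq n\norm{G}_1$, the right-hand side is at least $-\norm{R}_1$. Hence
\begin{equation*}
 \norm{G}_1\leq\norm{R}_1.
\end{equation*}

We now use \eqref{eq:G} twice to return from $G$ to $h$. First, it gives $\norm{xH}_1\leq2n\norm{G}_1+\norm{R}_1\leq5\norm{R}_1$. Splitting the integral at $r$ and using $\abs{H}\leq M_0[h]$ on $(0,r)$, we obtain
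\begin{equation}\label{eq:H}
 \norm{H}_1\leq rM_0[h]+\frac5r\norm{R}_1.
\end{equation}
Second, as $H'=-h$ and $G(0)=0$, the derivative of \eqref{eq:G} can be written as
\begin{equation*}
 xh=(1-n)H+v*H-R'.
\end{equation*}
Thus $M_1[h]\leq3\norm{H}_1+\norm{R'}_1$, and \eqref{eq:H} completes the proof.
\end{proof}

\section{Stability of self-similar profiles -- Proof of Theorem~\ref{Thm:stability}}\label{Sec:stability}

Let $u$ be a profile. We apply Proposition~\ref{Prop:distance} with $u_1=u$, $u_2=\ee^{-\cdot}$ and $r=\sqrt\eps$. Since $U_2*U_2=x\ee^{-x}=xU_2$, we have $R=\eps B[u,u]$. Lemmas~\ref{Lem:B} and~\ref{Lem:moments} then give
\begin{equation}\label{eq:mass:close}
 M_1[u-\ee^{-\cdot}]\lesssim\sqrt\eps.
\end{equation}
To pass to the other weights we need moments of negative order.

\begin{lemma}\label{Lem:negative}
For each $s\in(0,1)$ there is $\eps_s>0$, depending only on $\alpha$ and $s$, such that for $\eps\leq\eps_s$ every profile satisfies
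\begin{equation*}
 2M_0[u]\geq1+s\qquad\text{and}\qquad M_{-s}[u]\lesssim1.
\end{equation*}
\end{lemma}

\begin{proof}
Fix $\sigma\in(s,1)$, and then $\rho>0$ with $2\ee^{-\rho}>1+\sigma$. By \eqref{eq:mass:close} we have $\abs{U(\rho)-\ee^{-\rho}}\lesssim\sqrt\eps/\rho$. Hence $2U(\rho)\geq1+\sigma$ for small $\eps$, which implies the first claim.

Let $N(x)=\int_0^xu(y)\dd y$ and take $\varphi=\ind_{(0,x)}$ in \eqref{eq:weak}. The factor $\varphi(y)+\varphi(z)-\varphi(y+z)$ is non-negative, and it equals $1$ if exactly one of $y,z$ is less than $x$. Since $K_\eps\geq2$, we get
\begin{equation*}
 xN'(x)+N(x)\geq2U(x)N(x)\geq(1+\sigma)N(x)\qquad\text{for }0<x\leq\rho.
\end{equation*}
So $x^{-\sigma}N(x)$ is non-decreasing on $(0,\rho]$. Together with $N\leq1$, this gives $N(x)\leq\min\{1,(x/\rho)^\sigma\}$ for all $x>0$. As $0<s<\sigma$, we conclude that $M_{-s}[u]=s\int x^{-s-1}N(x)\dd x\lesssim1$.
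\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:stability}]
Let $a'=(a-\theta)/(1-\theta)$ and $b'=(b-\theta)/(1-\theta)$, so that $\weight{a}{b}(x)=x^\theta\weight{a'}{b'}(x)^{1-\theta}$. H\"older's inequality gives
\begin{equation*}
 \norm{u-\ee^{-\cdot}}_{\X{a}{b}}\leq M_1[u-\ee^{-\cdot}]^{\theta}\,\norm{u+\ee^{-\cdot}}_{\X{a'}{b'}}^{1-\theta}.
\end{equation*}
The condition $\theta<(1+a)/2$ means that $a'>-1$. By Lemmas~\ref{Lem:moments} and~\ref{Lem:negative}, the last factor is therefore bounded for small $\eps$. The claim follows from \eqref{eq:mass:close}.
\end{proof}

\section{Preparing the proof of uniqueness}\label{Sec:preparation}

\subsection{Notation}

Set $\gamma=(1-\alpha)/2$, so that $\gamma>0$ and $\alpha+\gamma<1$. From now on let $\eps\leq\eps_{\alpha+\gamma}$, the threshold from Lemma~\ref{Lem:negative}. For two profiles $u_1,u_2$ for the same kernel $K_\eps$ we again write $h=u_1-u_2$, $v=u_1+u_2$ and $n=\norm{v}_1$. By Lemmas~\ref{Lem:moments} and~\ref{Lem:negative},
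\begin{equation}\label{eq:v}
 n\geq1+\alpha+\gamma\qquad\text{and}\qquad M_p[h]\leq M_p[v]\lesssim1\quad\text{for }-\alpha-\gamma\leq p\leq2.
\end{equation}
When subtracting the equations for $u_1$ and $u_2$ we use
\begin{equation}\label{eq:polarisation}
 u_1(y)u_1(z)-u_2(y)u_2(z)=\tfrac12\bigl(h(y)v(z)+v(y)h(z)\bigr).
\end{equation}

\subsection{The difference of two profiles at small sizes}

\begin{lemma}\label{Lem:small}
We have $M_{-\gamma}[h]\lesssim M_0[h]+M_\alpha[h]$.
\end{lemma}

\begin{proof}
By \eqref{eq:K:bounds} and \eqref{eq:v}, both profiles satisfy \eqref{eq:admissible} with $s=\gamma$. We take $\varphi(x)=x^{-\gamma}\sgn h(x)$ in \eqref{eq:weak} for $u_1$ and for $u_2$, and subtract. On the left we obtain
\begin{equation*}
 \int x^{-\gamma}\bigl(\abs{xh}'+\abs{h}\bigr)\dd x=(1+\gamma)M_{-\gamma}[h].
\end{equation*}
In this integration by parts the boundary term $x^{1-\gamma}\abs{h(x)}$ tends to zero along suitable sequences $x\to0$ and $x\to\infty$, because $x^{-\gamma}h$ is integrable.

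On the right, \eqref{eq:polarisation} and symmetry allow us to replace the difference of the products by $h(y)v(z)$. Since $\varphi(y)h(y)=y^{-\gamma}\abs{h(y)}$ and $\abs{\varphi(z)-\varphi(y+z)}\leq2z^{-\gamma}$, it follows that
\begin{equation}\label{eq:sign}
 (1+\gamma)M_{-\gamma}[h]\geq\iint\Bigl(1+\frac\eps2W(y,z)\Bigr)\bigl(y^{-\gamma}-2z^{-\gamma}\bigr)\abs{h(y)}v(z)\dd y\dd z.
\end{equation}
For all $y,z>0$ we have
\begin{equation*}
 \frac12W(y,z)\bigl(y^{-\gamma}-2z^{-\gamma}\bigr)\geq-\Bigl(2^{\alpha/\gamma}+\Bigl(\frac yz\Bigr)^\alpha\Bigr)z^{-\gamma}.
\end{equation*}
Indeed, if $z\geq2^{1/\gamma}y$ the left-hand side is non-negative, and otherwise $W(y,z)\leq2^{\alpha/\gamma}+(y/z)^\alpha$. Inserting this into \eqref{eq:sign} and rearranging, we find
\begin{equation*}
 (n-1-\gamma)M_{-\gamma}[h]\leq\bigl(2+2^{\alpha/\gamma}\eps\bigr)M_{-\gamma}[v]\,M_0[h]+\eps M_{-\alpha-\gamma}[v]\,M_\alpha[h].
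\end{equation*}
By \eqref{eq:v}, $n-1-\gamma\geq\alpha$ and the moments of $v$ are bounded.
\end{proof}

\subsection{Control of the difference by its first moment}

\begin{proposition}\label{Prop:reverse}
We have $\norm{h}_{\X{-\gamma}{2}}\lesssim M_1[h]$.
\end{proposition}

\begin{proof}
Subtract the equations \eqref{eq:selfsim} for $u_1$ and $u_2$, take absolute values and integrate in $x$. For fixed $y,z$ the variable $x$ ranges over $(y,y+z)$. So \eqref{eq:polarisation}, \eqref{eq:K:bounds} and \eqref{eq:v} give
\begin{equation*}
 M_2[h]\leq\iint yzK_\eps(y,z)\abs{h(y)}v(z)\dd y\dd z\lesssim M_{1-\alpha}[h]+M_{1+\alpha}[h].
\end{equation*}
Combined with Lemma~\ref{Lem:small}, this yields $\norm{h}_{\X{-\gamma}{2}}\leq C_0\norm{h}_{\X{0}{1+\alpha}}$ with $C_0=C_0(\alpha)$. The quotient $\weight{0}{1+\alpha}/\weight{-\gamma}{2}$ tends to zero both at $0$ and at $\infty$. Hence there is $C_1=C_1(\alpha)$ such that
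\begin{equation*}
 C_0\,\weight{0}{1+\alpha}(x)\leq\tfrac12\weight{-\gamma}{2}(x)+C_1x\qquad\text{for all }x>0.
\end{equation*}
Thus $\norm{h}_{\X{-\gamma}{2}}\leq\frac12\norm{h}_{\X{-\gamma}{2}}+C_1M_1[h]$. The norm is finite by \eqref{eq:v}, so the claim follows.
\end{proof}

\section{Uniqueness of profiles}\label{Sec:uniqueness}

\begin{proof}[Proof of Theorem~\ref{Thm:uniqueness}]
We keep the notation of Section~\ref{Sec:preparation} and apply Proposition~\ref{Prop:distance} to $u_1,u_2$ with $r=\sqrt\eps$. By \eqref{eq:tail} and \eqref{eq:polarisation} we have $R=\eps B[h,v]$. Lemma~\ref{Lem:B} and \eqref{eq:v} then give $\norm{R}_{W^{1,1}}\lesssim\eps\norm{h}_{\X{0}{2}}$. Together with Proposition~\ref{Prop:reverse} we obtain
\begin{equation*}
 \norm{h}_{\X{-\gamma}{2}}\lesssim M_1[h]\lesssim\sqrt\eps\,\norm{h}_{\X{0}{2}}\leq\sqrt\eps\,\norm{h}_{\X{-\gamma}{2}}<\infty.
\end{equation*}
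The implicit constants depend only on $\alpha$. Hence $h=0$ as soon as $\eps$ is below a threshold depending only on $\alpha$.
\end{proof}

\appendix

\section{Perturbations which are only bounded from below}\label{Sec:sign}

Suppose that \eqref{eq:K} holds with $W\geq-c$ in place of $W\geq0$, where $c>0$ is fixed. As observed in \cite{NTV15,CaT19}, the negative part can be absorbed into the constant kernel. For $\eps\leq1/c$ let
\begin{equation*}
 \lambda=1-\frac{c\eps}{2}\in\Bigl[\frac12,1\Bigr],\qquad\tilde\eps=\frac{(1+c)\eps}{\lambda},\qquad\widetilde W(y,z)=\frac{W(\lambda y,\lambda z)+c}{1+c}.
\end{equation*}
Then $\widetilde W$ satisfies \eqref{eq:K}, and $K_\eps(\lambda y,\lambda z)=\lambda\bigl(2+\tilde\eps\,\widetilde W(y,z)\bigr)$. A change of variables in \eqref{eq:selfsim} shows that $u$ is a profile for $K_\eps$ if and only if $\tilde u(x)=\lambda^2u(\lambda x)$ is a profile for $2+\tilde\eps\,\widetilde W$. The linear bijection $\tilde u\mapsto u$ is bounded on $\X{a}{b}$, uniformly in $\lambda\in[1/2,1]$. For $a>-1$ it moves $\ee^{-\cdot}$ by $O(\eps)$ in this norm. Theorems~\ref{Thm:stability} and~\ref{Thm:uniqueness} therefore remain true, with thresholds and constants which also depend on $c$.

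\end{document}
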